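# Every complex is a strand of the Tate resolution of a vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, over any Noetherian base, every complex of vector bundles in degrees $0,\dots,n$ is the direct image of a vector bundle on any given $\mathbb P^n$-bundle. The construction is an explicit exact functor that commutes with base change. It determines exactly which complexes occur as strands of Tate resolutions of vector bundles on a product of projective spaces, answering a question of Eisenbud, Erman and Schreyer. The same statement holds when the fiber is a product of curves, but it fails for Kodaira fibrations of large signature. We also answer a second question of these authors: a vector bundle whose Tate resolution is a double complex need not be a sum of box products.

## Introduction

The strands of the Tate resolution of a sheaf on a product of projective spaces compute its direct images under the projections [EES, Corollary 0.3]. If the sheaf is a vector bundle and the fibers have dimension $n$, then the direct image is represented by a complex of vector bundles in degrees $0,\dots,n$. One would like to know whether local freeness imposes any further condition.

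Over an affine base, Eisenbud and Schreyer [ES] proved that every complex of finitely generated free modules in these degrees is the direct image of a vector bundle on $\mathbb P^n$. They identified the variety of complexes with the base of the versal deformation of a sum of the bundles $\Omega^p$. Eisenbud, Erman and Schreyer asked whether every complex on $\mathbb P^m$ is likewise the direct image of a vector bundle on some $\mathbb P^m\times\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_t}$ [EES, Question 8.3]. We answer this by replacing the deformation with a functorial formula.

To state the result, let $X$ be a Noetherian scheme, let $W$ be a vector bundle of rank $n+1$ on $X$, and let $\pi:\mathbb P(W)=\operatorname{Proj}\operatorname{Sym}W\to X$ be the projection. Write
$$K_p=\pi^*\Lambda^pW\otimes\mathcal O(-p)$$
for the terms of the Koszul complex, and $\delta:K_p\to K_{p-1}$ for its differential. For a complex $A:A^0\to\cdots\to A^n$ of vector bundles on $X$, with differential $d$, set
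$$
\mathbf F(A)=\ker\Bigl(\ \bigoplus_{p}\pi^*A^p\otimes K_p\ \xrightarrow{\ d\otimes 1+(-1)^p\,1\otimes\delta\ }\ \bigoplus_p\pi^*A^{p+1}\otimes K_p\Bigr).
$$

**Theorem 0.1.** *The sheaf $\mathbf F(A)$ is a vector bundle, and there is a natural isomorphism*
$$R\pi_*\mathbf F(A)\cong A.$$
*The functor $\mathbf F$ is exact and commutes with base change. The bundle $\mathbf F(A)$ has a filtration with quotients $\pi^*A^p\otimes\Omega^p_{\mathbb P(W)/X}$ for $0\le p\le n$.*

**Example 0.2.** Let $s$ be a section of a line bundle $L$ on $X$, and let $A$ be the complex $\mathcal O_X\xrightarrow{s}L$. On $X\times\mathbb P^1$ the theorem gives an extension
$$0\to L\boxtimes\mathcal O(-2)\to\mathbf F(A)\to\mathcal O\to0.$$
Its restriction to a fiber is $\mathcal O(-1)^2$ where $s\neq0$, and $\mathcal O\oplus\mathcal O(-2)$ where $s=0$.

For products, only the total dimension of the fiber matters.

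**Corollary 0.3.** *Let $X$ be quasi-projective over a field, let $\mathbb P=\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_t}$, and set $n=\sum n_i$. An object of $D^b(X)$ is the direct image of a vector bundle on $X\times\mathbb P$ if and only if it is perfect with Tor amplitude in $[0,n]$.*

*In particular, every bounded complex of coherent sheaves on $\mathbb P^m$ is, up to shift, the direct image of a vector bundle on $\mathbb P^m\times\mathbb P^n$ for some $n$.*

The amplitude condition shows that the shift cannot be avoided. For example, every coherent sheaf $\mathcal G$ on $\mathbb P^m$ is $R^m\pi_*\mathcal F$ for a vector bundle $\mathcal F$ on $\mathbb P^m\times\mathbb P^m$ whose other direct images vanish.

The construction works for other fibers as well, including all products of smooth projective curves (Theorem 3.1). It cannot be extended to all smooth projective families.

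**Theorem 0.4.** *There is a smooth projective family of curves $f:Y\to B$ over a smooth complex projective curve such that, for every $b\in B$, the complex $\mathcal O_B(-b)\to\mathcal O_B$ in degrees $0,1$ is not the direct image of a vector bundle on $Y$.*

Our last result concerns the shape of a Tate resolution on a product of two projective spaces. Let $E_1,E_2$ be the exterior algebras of the factors. Say that the resolution is a *double complex* if its differential is $\partial_1+\partial_2$, where $\partial_1,\partial_2$ are anticommuting differentials and $\partial_i$ has entries in $E_i$. Direct sums of box products have this property, and [EES, Question 8.1] asks whether they are the only examples.

**Theorem 0.5.** *Over any field there is a vector bundle of rank $8$ on $\mathbb P^2\times\mathbb P^2$ whose Tate resolution is a double complex, but which has no nonzero box product as a direct summand.*

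The idea of assembling the bundle in Theorem 0.1 from the $\Omega^p$ comes from [ES]. Over a point, the relation between complexes and iterated extensions of the $\Omega^p$ also appears in the quiver description of homogeneous bundles and their cohomology [OR]. What is new here is a formula valid over any base, whose proof turns out to be short. The obstruction in Theorem 0.4 is a relative form of the use of Bogomolov's inequality that Beauville proposed, and Anghel [An] carried out, to exclude Ulrich bundles.

These results concern one strand at a time. They do not solve the larger problem of describing the cone of all cohomology tables on a product.

Section 1 contains the construction and the proofs of Theorem 0.1 and Corollary 0.3. In Section 2 we compute all terms of the Tate resolution of $\mathbf F(A)$. Other fibers and Theorem 0.4 are treated in Section 3, and Theorem 0.5 in Section 4.

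## 1. Construction of the bundle

We first isolate the properties of the Koszul complex that are needed. Let $f:Y\to X$ be a proper flat morphism of Noetherian schemes.

**Definition 1.1.** A *ladder of length $n$* for $f$ is an exact sequence of vector bundles on $Y$,
$$K:\quad 0\to K_{n+1}\xrightarrow{\delta}K_n\xrightarrow{\delta}\cdots\xrightarrow{\delta}K_1\xrightarrow{\delta}K_0\to0,$$
such that $Rf_*K_p=0$ for $1\le p\le n$, and $Rf_*K_0$ is a vector bundle $N$ in degree $0$. We call $N$ the *multiplicity* of the ladder. We set $Z_p=\ker(K_p\to K_{p-1})$, so that $Z_0=K_0$.

**Example 1.2.** The Koszul complex on $\mathbb P(W)$ is a ladder of length $n$ and multiplicity $\mathcal O_X$, because $R\pi_*\mathcal O(-p)=0$ for $1\le p\le n$. Here $Z_p=\Omega^p_{\mathbb P(W)/X}$.

Let $K$ be a ladder of length $n$, and let $A$ be a complex of vector bundles on $X$ in degrees $0,\dots,n$. Form the total complex $M=M(A)$ of $f^*A\otimes K$:
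$$
M^k=\bigoplus_{i-p=k}f^*A^i\otimes K_p,\qquad D(a\otimes\kappa)=da\otimes\kappa+(-1)^ia\otimes\delta\kappa\quad(a\in f^*A^i).
$$
Define
$$\mathbf F_K(A)=\ker(M^0\to M^1).$$

**Theorem 1.3.** *The sheaf $\mathbf F_K(A)$ is a vector bundle with a filtration whose quotients are $f^*A^p\otimes Z_p$. The functor $\mathbf F_K$ is exact and commutes with base change, and there is a natural isomorphism*
$$Rf_*\mathbf F_K(A)\cong A\otimes N.$$

*Proof.* The subcomplexes $A^{\ge p}$ induce a finite filtration of $M$. Its quotients are shifts of the exact complexes $f^*A^p\otimes K$, so $M$ is exact. A bounded exact complex of vector bundles is locally split. Hence its sheaves of cycles are vector bundles, and their formation commutes with pullback.

Taking cycles preserves short exact sequences of exact complexes. Thus $\mathbf F_K$ is exact. Applying it to the filtration by the $A^{\ge p}$ gives the stated quotients.

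Since $M$ is exact, we have a resolution
$$0\to\mathbf F_K(A)\to M^0\to M^1\to\cdots\to M^n\to0.\tag{1}$$
A summand $f^*A^i\otimes K_p$ of $M^k$ with $k\ge0$ has $p=i-k\le n$. Thus $K_{n+1}$ does not occur in (1).

By the projection formula, the summands with $1\le p\le n$ have zero derived direct image. The remaining summand of $M^k$ is $f^*A^k\otimes K_0$, whose derived direct image is $A^k\otimes N$ in degree $0$. So (1) is a resolution by $f_*$-acyclic sheaves, and $Rf_*\mathbf F_K(A)$ is represented by
$$A^0\otimes N\to A^1\otimes N\to\cdots\to A^n\otimes N.$$
The differential of this complex is $d\otimes1$, because $\delta$ vanishes on $K_0$. ∎

*Proof of Theorem 0.1.* Apply Theorem 1.3 to Example 1.2. ∎

To treat products we splice ladders.

**Proposition 1.4.** *Let $Y\xrightarrow{g}Y'\xrightarrow{f}X$ be proper flat morphisms. Suppose that $f$ has a ladder $K$ of length $a$ and multiplicity $N$, and that $g$ has a ladder $L$ of length $b$ and multiplicity $\mathcal O_{Y'}$. Then $fg$ has a ladder of length $a+b$ and multiplicity $N$.*

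*Proof.* The exact sequence $g^*K\otimes L_0$ begins with $g^*K_{a+1}\otimes L_0$, and the exact sequence $g^*K_{a+1}\otimes L$ ends with this bundle. Splicing them gives an exact sequence $J$ with
$$
J_p=\begin{cases}g^*K_p\otimes L_0,&0\le p\le a,\\ g^*K_{a+1}\otimes L_{p-a},&a+1\le p\le a+b+1.\end{cases}
$$
By the projection formula, $Rg_*J_p=K_p$ for $p\le a$, and $Rg_*J_p=0$ for $a+1\le p\le a+b$. Now apply $Rf_*$. ∎

*Proof of Corollary 0.3.* Let $\mathcal F$ be a vector bundle on $X\times\mathbb P$. By cohomology and base change, $R\pi_*\mathcal F$ is perfect, and its derived fiber at $x$ is $R\Gamma(\mathbb P_{k(x)},\mathcal F_x)$. This has cohomology only in degrees $0,\dots,n$, so the condition is necessary.

Conversely, a perfect complex on a quasi-projective scheme is represented by a bounded complex $C$ of vector bundles. If its Tor amplitude lies in $[0,n]$, then $\ker(C^n\to C^{n+1})$ and $\operatorname{coker}(C^{-1}\to C^0)$ are vector bundles. Truncating at both ends therefore gives a quasi-isomorphic complex $A$ of vector bundles in degrees $0,\dots,n$.

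By Example 1.2 and Proposition 1.4, the projection $X\times\mathbb P\to X$ has a ladder of length $n$ and multiplicity $\mathcal O_X$. Theorem 1.3 realizes $A$ as a direct image. The last assertion follows because every bounded complex of coherent sheaves on $\mathbb P^m$ is perfect. ∎

## 2. The terms of the Tate resolution

Let $X$ be projective over a field, and consider the bundle $\mathbf F(A)$ on $X\times\mathbb P^n$. Its direct image is $A$. We now show that the direct images of all its other twists depend only on the terms of $A$.

**Proposition 2.1.** *Let $b\ne0$. Set $j=0$ if $b>0$, and $j=n$ if $b<0$. Then*
$$R\pi_*\bigl(\mathbf F(A)\otimes\mathcal O_{\mathbb P^n}(b)\bigr)\cong\bigoplus_{p=0}^nA^p\otimes H^j(\mathbb P^n,\Omega^p(b))\,[-j].$$

*Proof.* Let $K$ be the Koszul complex on $\mathbb P^n$. The bundles $K_p(b)$ and $\Omega^p(b)$ have cohomology only in degree $j$. Hence $H=H^j(\mathbb P^n,K(b))$ is an exact complex of vector spaces, whose cycles in homological degree $p$ are $H^j(\Omega^p(b))$.

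Twist the resolution (1) by $\mathcal O(b)$. Its terms have only a $j$-th direct image, and these direct images form the part in degrees $\ge0$ of the exact complex $A\otimes H$. The required direct image is therefore the bundle of degree $0$ cycles of $A\otimes H$, placed in degree $j$.

The complex $H$ is a direct sum of complexes
$$H^j(\Omega^p(b))\xrightarrow{\ 1\ }H^j(\Omega^p(b))$$
in homological degrees $p+1,p$. After tensoring such a summand with $A$, its degree $0$ cycles are isomorphic to $A^p\otimes H^j(\Omega^p(b))$. ∎

**Corollary 2.2.** *For $X=\mathbb P^m$ we have*
$$
H^i(\mathbf F(A)(a,b))\cong
\begin{cases}
\bigoplus_pH^i(A^p(a))\otimes H^0(\Omega^p(b)),&b>0,\\[2pt]
\mathbb H^i(A(a)),&b=0,\\[2pt]
\bigoplus_pH^{i-n}(A^p(a))\otimes H^n(\Omega^p(b)),&b<0.
\end{cases}
$$

*Proof.* Take hypercohomology on $\mathbb P^m$ in Theorem 0.1 and Proposition 2.1. ∎

By [EES, Theorem 0.1], these groups give all terms of the Tate resolution of $\mathbf F(A)$.

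## 3. Other fibers

**Theorem 3.1.** *Let $k$ be an algebraically closed field, let $X$ be a Noetherian $k$-scheme, and let $A$ be a complex of vector bundles on $X$ in degrees $0,\dots,n$. Let $Y$ be a projective variety of dimension $n$.*

1. *Suppose that $Y$ is the image, under a finite flat morphism, of a product of projective spaces and smooth projective curves. Then $A$ is the direct image of a vector bundle on $X\times Y$.*
2. *Suppose that $Y$ carries an Ulrich bundle $U$ in some projective embedding, and let $h=h^0(U)$. Then $A^{\oplus h}$ is the direct image of a vector bundle on $X\times Y$.*

*Proof.* By Theorem 1.3 and flat base change, it suffices to find a ladder of length $n$ for $Y\to\operatorname{Spec}k$, of multiplicity $k$ in the first case and $k^h$ in the second.

(1) Let $C$ be a smooth projective curve of genus $g$. A general line bundle $L$ of degree $g$ has $h^0(L)=1$ and $h^1(L)=0$. Choose distinct points $u,v$ at which its nonzero section does not vanish. Then $L(-u)$ and $L(-v)$ have no sections and have Euler characteristic $0$. Thus
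$$0\to L(-u-v)\to L(-u)\oplus L(-v)\to L\to0$$
is a ladder of length $1$ and multiplicity $k$.

Proposition 1.4 gives a ladder on any product of curves and projective spaces. Pushforward along a finite flat morphism preserves exactness, local freeness and cohomology, so it preserves ladders.

(2) Choose $n+1$ linear forms with no common zero on $Y$, and tensor their Koszul complex with $U$. Since $U$ is Ulrich, the twists $U(-1),\dots,U(-n)$ have no cohomology, and $U$ has only $H^0$. ∎

When the fibers vary there is a numerical obstruction.

**Proposition 3.2.** *Let $f:Y\to B$ be a smooth morphism with connected fibers from a smooth complex projective surface to a curve. Let $\sigma=K_Y^2-8\chi(\mathcal O_Y)$ be the signature of $Y$. Suppose that $\mathcal E$ is a vector bundle of rank $r>0$ on $Y$ and that $Rf_*\mathcal E\cong T[-1]$, where $T$ is a torsion sheaf. Then*
$$\operatorname{length}T\ \ge\ r\sigma/8.$$

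*Proof.* Let $C$ be a general fiber, of genus $g$. Let $\kappa=K_{Y/B}$, and let $\lambda=\deg Rf_*\mathcal O_Y$. If $B$ has genus $q$, then
$$\kappa^2=K_Y^2-8(g-1)(q-1),\qquad\lambda=\chi(\mathcal O_Y)-(g-1)(q-1),$$
so $\sigma=\kappa^2-8\lambda$.

The bundle $\mathcal E|_C$ has no cohomology, so its slope is $g-1$. It is semistable, because a subbundle of larger slope would have a section.

Set $\Delta=2rc_2(\mathcal E)-(r-1)c_1(\mathcal E)^2$. If $\Delta<0$, Bogomolov's theorem [HL, Theorem 7.3.3] gives a subsheaf $\mathcal E'$ of rank $r'$, with $0<r'<r$, such that
$$\xi=c_1(\mathcal E')/r'-c_1(\mathcal E)/r$$
has positive square and positive degree on ample classes. The Hodge index theorem then gives $\xi\cdot C>0$, contradicting semistability on $C$. Hence $\Delta\ge0$.

The class $\eta=c_1(\mathcal E)-r\kappa/2$ satisfies $\eta\cdot C=0$. So $\eta^2\le0$, again by the Hodge index theorem. By Grothendieck–Riemann–Roch,
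$$
-\operatorname{length}T=\operatorname{ch}_2(\mathcal E)-\tfrac12c_1(\mathcal E)\cdot\kappa+r\lambda
=\frac{\eta^2-\Delta}{2r}-\frac{r\sigma}{8}\le-\frac{r\sigma}8.\qquad∎
$$

*Proof of Theorem 0.4.* Kodaira [Ko] constructed families as in Proposition 3.2 with $\sigma>0$, over bases of genus at least $2$. An étale base change multiplies $\sigma$ by its degree, so we may assume that $\sigma>8$. The complex in the theorem is $T[-1]$ with $T$ of length $1$, which Proposition 3.2 excludes. ∎

Taking $T=0$ shows that a family of positive signature has no nonzero ladder of length $1$.

## 4. Tate resolutions that are double complexes

We deform each factor of a box product by an infinitesimal change of coordinates, using the same parameter for both. Let $k$ be a field, let $R=k[\epsilon]/(\epsilon^2)$, and let $x,y,z$ be coordinates on $\mathbb P^2$. Consider the rank $2$ bundle
$$\mathcal G_0=\ker\bigl(\mathcal O(-1)\oplus\mathcal O(-2)^2\xrightarrow{(x,\;y^2,\;z^2)}\mathcal O\bigr).$$
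Let $\varphi$ be the automorphism of $\mathbb P^2_R$ given by $x\mapsto x+\epsilon z$, and set $\mathcal G=\varphi^*(\mathcal G_0\otimes R)$. Thus $\mathcal G$ is the kernel of $(x+\epsilon z,y^2,z^2)$ on $\mathbb P^2_R$. On $\mathbb P^2_k$ it is a bundle of rank $4$, and an extension of $\mathcal G_0$ by $\mathcal G_0$.

**Lemma 4.1.** *The bundle $\mathcal G$ is indecomposable on $\mathbb P^2_k$.*

*Proof.* As a graded $k[x,y,z]$-module,
$$Q:=H^1_*(\mathcal G)=R[x,y,z]/(x+\epsilon z,\,y^2,\,z^2).$$
It is generated by $Q_0=R$. On $Q_0$, multiplication by $z$ is injective and $x$ acts as $-\epsilon z$. Any degree $0$ endomorphism of $Q$ therefore commutes with $\epsilon$. So the ring of these endomorphisms is the local ring $R$, and $Q$ is indecomposable.

If $\mathcal G$ decomposed, one summand would have $H^1_*=0$. By Horrocks' criterion, $\mathcal G$ would then have a summand $\mathcal O(-j)$.

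The Koszul relations on $x,y^2,z^2$ begin in degree $3$, so $H^0(\mathcal G_0(j))=0$ for $j\le2$. Since $\mathcal G_0^*\cong\mathcal G_0(5)$, we also have $\operatorname{Hom}(\mathcal G_0,\mathcal O(-j))=0$ for $j\ge3$. Both vanishings pass to the extension $\mathcal G$, so no $\mathcal O(-j)$ is a summand. ∎

*Proof of Theorem 0.5.* Let
$$\mathcal F=\mathcal G\boxtimes_R\mathcal G=(\varphi\times\varphi)^*\bigl((\mathcal G_0\boxtimes\mathcal G_0)\otimes R\bigr),$$
regarded as a bundle of rank $8$ on $\mathbb P^2_k\times\mathbb P^2_k$.

We use the following characterization from [EES, Theorem 0.1]. The Tate resolution $\mathbf T(\mathcal F)$ is the unique minimal, locally finite complex of free modules over $E=E_1\otimes E_2$ that has exact strands and for which $\mathbf U(\mathbf T(\mathcal F)(c)[|c|])$ is a Beilinson monad for $\mathcal F(c)$ for every $c\in\mathbb Z^2$. The functor $\mathbf U$ replaces free modules by box products of exterior powers of the tautological subbundles, and matrix entries by contractions.

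The complex $\mathbf T(\mathcal G_0\boxtimes\mathcal G_0)=\mathbf T(\mathcal G_0)\otimes\mathbf T(\mathcal G_0)$ is a double complex. Tensor it with $R$. Then apply to its matrix entries the linear automorphism of $E\otimes R$ corresponding to pullback by $\varphi\times\varphi$. Call the result $T$, and regard it as a complex of free $E$-modules using the basis $1,\epsilon$ of $R$.

The complex $T$ is locally finite. It is minimal, because the automorphism preserves the degrees of the entries. As complexes of $R$-modules, its strands are isomorphic to those of $\mathbf T(\mathcal G_0\boxtimes\mathcal G_0)\otimes R$, so they are exact.

The tautological subbundles and the contraction maps are equivariant for linear changes of coordinates. Hence $\mathbf U(T(c)[|c|])$ is the pullback under $\varphi\times\varphi$ of the Beilinson monad of $(\mathcal G_0\boxtimes\mathcal G_0)(c)$ tensored with $R$. It is therefore a Beilinson monad for $\mathcal F(c)$, and $T\cong\mathbf T(\mathcal F)$.

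The automorphism preserves $E_1\otimes R$ and $E_2\otimes R$. Written in the basis $1,\epsilon$, the two differentials of $T$ thus have entries in $E_1$ and $E_2$ respectively. So $\mathbf T(\mathcal F)$ is a double complex.

Finally, suppose that $\mathcal B\boxtimes\mathcal C$ is a nonzero direct summand of $\mathcal F$. For a $k$-point $w$ of $\mathbb P^2$, the fiber of $\mathcal G$ at $w$ is a free $R$-module of rank $2$. Hence
$$\mathcal F|_{\mathbb P^2\times\{w\}}\cong\mathcal G^{\oplus2}.$$
It follows that $\mathcal B$ is a summand of $\mathcal G^{\oplus2}$. By Lemma 4.1 and the Krull–Schmidt theorem, $\mathcal B$ is a vector bundle of rank at least $4$. The same holds for $\mathcal C$. Then $\mathcal B\boxtimes\mathcal C$ has rank at least $16$, whereas $\mathcal F$ has rank $8$. ∎

## 5. Open questions

**Question 5.1.** Does every smooth projective variety of dimension $n$ over an algebraically closed field $k$ have a ladder of length $n$ and multiplicity $k$? This would make the conclusion of Theorem 3.1(1) valid for every smooth $Y$.

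**Question 5.2.** For a smooth family of complex curves over a projective curve, is positive signature the only obstruction to the existence of a nonzero ladder of length $1$?
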